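\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}

\newcommand{\K}{\mathbb K}
\newcommand{\x}{\mathbf x}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\bight}{bight}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{On the path ideals and connected ideals of chordal graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$3$-path ideal, connected ideal, chordal graph, regularity, projective dimension}
\subjclass[2020]{05E40, 13F55, 13D02}

\begin{abstract}
In this article, we give a short proof of the theorem of Das, Roy and Saha that
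expresses the regularity and the projective dimension of the $3$-path ideal of a
chordal graph through the induced matching number and the big height. Both
formulas follow from one colon ideal computation and one induction on the number
of vertices. The proof applies without change to all $t$-connected ideals, and it
yields a recursion for their graded Betti numbers. We also include a short proof
of the known fact that the Alexander duals of these ideals are vertex splittable
for trees.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph, and regard its vertices as variables of a
polynomial ring $R$ over a field $\K$. The edge ideal $I(G)$ is generated by the
products of adjacent vertices. When $G$ is chordal, two basic invariants of
$R/I(G)$ can be read from the graph. Its regularity is the induced matching number
\cite{HVT}, and its projective dimension is the big height of $I(G)$, because the
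ring is sequentially Cohen--Macaulay \cite{FVT}.

Two generalizations of $I(G)$ are relevant here. The $t$-path ideal $I_t(G)$,
which goes back to Conca and De Negri \cite{CD}, has a generator for each path on
$t$ vertices. The $t$-connected ideal $J_t(G)$ has a generator for each connected
set of $t$ vertices (see \cite{AJM}). A graph on three vertices is connected
exactly when it has a spanning path, so $I_3(G)=J_3(G)$. The $3$-path ideals of
trees and unicyclic graphs were studied by Kumar and Sarkar \cite{KS} and by Hang
and Vu \cite{HV}. Das, Roy and Saha then proved the following theorem, first for
$t=3$ \cite[Theorems 3.8 and 3.12]{DRS1} and later for every $t$ \cite{DRS2}.

\begin{maintheorem}[Theorem \ref{main}]
Let $G$ be a chordal graph and $t\ge2$. Then
\[
\reg(R/J_t(G))=(t-1)\nu_t(G)\qquad\text{and}\qquad \pd(R/J_t(G))=\bight(J_t(G)).
\]
In particular, $\reg(R/I_3(G))=2\nu_3(G)$ and $\pd(R/I_3(G))=\bight(I_3(G))$.
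\end{maintheorem}

The proof in \cite{DRS1} deletes an edge at a simplicial vertex $x$. The proof in
\cite{DRS2} removes the generators divisible by $x$ in groups, indexed by connected
sets of size $t-1$. Both write the ideal as a sum $J+K$, describe $J\cap K$, and
estimate this intersection by a second, inner sequence of colon ideals.

Our proof starts from $J_t(G\setminus x)$ and adds the missing generators
\emph{one at a time}. In whatever order this is done, the colon ideal at the
generator of a connected set $C$ is
\[
\langle N(C)\rangle+J_t(G\setminus N[C]).
\]
Apart from some variables, this is the ideal of a smaller chordal graph, so
induction applies at once to both invariants. There is no intersection ideal to
estimate and no inner induction. We need neither to track the invariants under
edge deletion nor to treat any family of graphs separately.

The ingredients have precedents. Removing a single generator is the splitting edge
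technique of H\`a and Van Tuyl \cite{HVT}, who obtained a recursion of the same
shape for splitting edges of properly-connected hypergraphs. For $t=2$ our
regularity argument is essentially theirs. Lemma \ref{sets}(2) is
\cite[Lemma 3.2]{DRS2}, and the ideal displayed above occurs in
\cite[Lemma 3.4]{DRS2} inside the analysis of $J\cap K$. The same smaller graphs
appear in the wedge decomposition of higher independence complexes by Deshpande,
Shukla and Singh \cite{DSS}. What we add is the observation that this ideal is
already the colon ideal of a single generator, which makes the intermediate
constructions unnecessary. No result of these papers is assumed in our proofs.

The article is arranged as follows. Section \ref{prelim} contains notation and
standard facts. Section \ref{chordal} proves the theorem and two consequences.
Section \ref{trees}, which is independent of Section \ref{chordal}, treats the
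second main result of \cite{DRS1}, on Alexander duals for trees. Section
\ref{remarks} has some closing comments.

\section{Preliminaries}\label{prelim}

Throughout, $t\ge2$ is fixed. We work in one ring $R=\K[V]$, where $V$ is a finite
set containing the vertices of all graphs under consideration.

\subsection{Graphs and connected ideals}
For $W\subseteq V(G)$, we write $G[W]$ for the induced subgraph on $W$, and
$G\setminus W$ for the induced subgraph on the remaining vertices. Let $N(W)$ be
the set of vertices outside $W$ that have a neighbor in $W$, and put
$N[W]=W\cup N(W)$. A vertex is \emph{simplicial} if its neighbors are pairwise
adjacent. A graph is \emph{chordal} if it has no induced cycle of length at least
four. Induced subgraphs of chordal graphs are chordal, and by Dirac's theorem
\cite{Dirac} every nonempty chordal graph has a simplicial vertex.

A \emph{connected $t$-set} of $G$ is a set $C$ of $t$ vertices such that $G[C]$ is
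connected. With $\x_C=\prod_{v\in C}v$, we define
\[
J_t(G)=\langle \x_C\mid C\text{ is a connected $t$-set of }G\rangle.
\]

An \emph{induced matching} is a family of pairwise disjoint connected $t$-sets
whose union contains no other connected $t$-set. The largest size of such a family
is $\nu_t(G)$. Thus $\nu_3(G)$ is the $3$-path induced matching number of
\cite{DRS1}.

A \emph{cover} of $G$ is a set $U\subseteq V(G)$ meeting every connected $t$-set.
It is minimal exactly when each $u\in U$ has a \emph{witness}, that is, a connected
$t$-set $D$ with $D\cap U=\{u\}$. The minimal primes of $J_t(G)$ are generated by
the minimal covers. Hence the \emph{big height} $\bight(J_t(G))$, the largest
height of a minimal prime, is the largest size of a minimal cover. We abbreviate
it to $b_t(G)$.

\subsection{Regularity and projective dimension}
For a finitely generated graded $R$-module $M$, let
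$\beta_{i,j}(M)=\dim_\K\Tor_i^R(M,\K)_j$. Then $\reg M$ is the largest value of
$j-i$, and $\pd M$ is the largest value of $i$, for which $\beta_{i,j}(M)\ne0$.
We use two textbook facts. The first comes from the long exact sequence of $\Tor$,
and the second from tensoring a minimal resolution with a Koszul complex.

\begin{lemma}\label{ses}
If $0\to M'\to M\to M''\to0$ is an exact sequence of finitely generated graded
$R$-modules, then
\[
\reg M''\le\max\{\reg M,\ \reg M'-1\},\qquad \pd M''\le\max\{\pd M,\ \pd M'+1\}.
\]
\end{lemma}

\begin{lemma}\label{variables}
Let $I$ be a proper monomial ideal, and let $Y$ be a set of variables dividing none
of its minimal generators. Then
$\beta_{i,j}(R/(\langle Y\rangle+I))=\sum_l\binom{|Y|}{l}\beta_{i-l,j-l}(R/I)$.
In particular, adding $\langle Y\rangle$ to $I$ preserves the regularity of the
quotient and raises its projective dimension by $|Y|$.
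\end{lemma}

\subsection{Lower bounds}
The following bounds are well known (see \cite{MV}). We recall their proofs.

\begin{lemma}\label{lower}
For every graph $G$, we have $\reg(R/J_t(G))\ge(t-1)\nu_t(G)$ and
$\pd(R/J_t(G))\ge b_t(G)$.
\end{lemma}

\begin{proof}
Let $W$ be the union of an induced matching of size $k$. The modules $R/J_t(G)$
and $R/J_t(G[W])$ agree in all multidegrees supported on $W$, and hence so does
their Koszul homology. The second module is a complete intersection of $k$
monomials with product $\x_W$. Therefore $\beta_{k,kt}(R/J_t(G))\ne0$, which gives
the first bound.

If $\mathfrak p$ is a minimal prime of $J_t(G)$, then $(R/J_t(G))_{\mathfrak p}$
has depth zero. By the Auslander--Buchsbaum formula, its projective dimension is
the height of $\mathfrak p$. Localization does not increase projective dimension,
so the second bound follows.
\end{proof}

\section{Connected ideals and $3$-path ideals of chordal graphs}\label{chordal}

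In the next three lemmas, $G$ is any graph with a simplicial vertex $x$. For a
connected $t$-set $C$ containing $x$, put
\[
G_C=G\setminus N[C]\qquad\text{and}\qquad Q_C=\langle N(C)\rangle+J_t(G_C).
\]
We begin with the two properties of connected sets on which the proof rests.

\begin{lemma}\label{sets}
Let $C$ be a connected $t$-set containing $x$.
\begin{enumerate}
\item Every connected $t$-set $D\neq C$ either meets $N(C)$ or lies in $G_C$.
\item For each $w\in N(C)$, the set $C_w=(C\setminus\{x\})\cup\{w\}$ is a connected
$t$-set.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) No edge joins $C$ to $G_C$. So a connected set avoiding $N(C)$ lies in $C$ or
in $G_C$, and $D\subseteq C$ would force $D=C$.

(2) The graph $G[C\cup\{w\}]$ is connected. A shortest path in it between two
vertices of $C_w$ avoids $x$, since any two neighbors of $x$ are adjacent.
\end{proof}

These properties control the combinatorial invariants as follows.

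\begin{lemma}\label{counts}
Let $C$ be a connected $t$-set containing $x$. Then
\[
\nu_t(G_C)+1\le\nu_t(G)\qquad\text{and}\qquad b_t(G_C)+|N(C)|+1\le b_t(G).
\]
Moreover, whether or not such a set exists, $\nu_t(G\setminus x)\le\nu_t(G)$ and
$b_t(G\setminus x)\le b_t(G)$.
\end{lemma}

\begin{proof}
By Lemma \ref{sets}(1), adding $C$ to an induced matching of $G_C$ gives an induced
matching of $G$. For the same reason, if $U$ is a minimal cover of $G_C$, then
$U\cup N(C)\cup\{x\}$ covers $G$. This cover is minimal: $C$ is a witness for $x$,
the set $C_w$ is a witness for $w\in N(C)$, and each $u\in U$ keeps its witness
from $G_C$.

An induced matching of $G\setminus x$ is also one of $G$. Finally, let $U$ be a
minimal cover of $G\setminus x$. Then $U\cup\{x\}$ contains a minimal cover $U'$ of
$G$. As $U'\setminus\{x\}\subseteq U$ covers $G\setminus x$, we have
$U'\setminus\{x\}=U$, and so $|U|\le|U'|$.
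\end{proof}

The same two properties determine the colon ideals.

\begin{lemma}\label{colon}
Let $C$ be a connected $t$-set containing $x$. Let $L$ be generated by the
monomials $\x_D$, where $D$ runs over a family of connected $t$-sets that includes
all those avoiding $x$ and does not include $C$. Then $(L:\x_C)=Q_C$.
\end{lemma}

\begin{proof}
The ideal $(L:\x_C)$ is generated by the monomials $\x_{D\setminus C}$ with $D$ in
the family. Each of them lies in $Q_C$ by Lemma \ref{sets}(1). Conversely, the sets
$C_w$ and the connected $t$-sets of $G_C$ avoid $x$, so they belong to the family.
The former contribute the variables $w\in N(C)$, and the latter contribute the
generators of $J_t(G_C)$.
\end{proof}

We can now prove both formulas together.

\begin{theorem}\label{main}
Let $G$ be a chordal graph and $t\ge2$. Then
\[
\reg(R/J_t(G))=(t-1)\nu_t(G)\qquad\text{and}\qquad \pd(R/J_t(G))=\bight(J_t(G)).
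\]
In particular, $\reg(R/I_3(G))=2\nu_3(G)$ and $\pd(R/I_3(G))=\bight(I_3(G))$.
\end{theorem}

\begin{proof}
By Lemma \ref{lower}, it suffices to show that $L=J_t(G)$ satisfies
\begin{equation}\label{bounds}
\reg(R/L)\le(t-1)\nu_t(G)\qquad\text{and}\qquad\pd(R/L)\le b_t(G).
\end{equation}
We use induction on $|V(G)|$. For the empty graph, all four numbers are zero.
Otherwise, choose a simplicial vertex $x$, and list the connected $t$-sets
containing it as $C_1,\dots,C_k$, where $k\ge0$. Put
\[
L_p=J_t(G\setminus x)+\langle\x_{C_1},\dots,\x_{C_p}\rangle\qquad(0\le p\le k).
\]
The ideal $L_0$ satisfies \eqref{bounds} by the induction hypothesis and Lemma
\ref{counts}. For $p\ge1$ and $C=C_p$, Lemma \ref{colon} gives the exact sequence
\begin{equation}\label{sequence}
0\longrightarrow(R/Q_C)(-t)\xrightarrow{\ \cdot\,\x_C\ }R/L_{p-1}
\longrightarrow R/L_p\longrightarrow0.
\end{equation}
Lemma \ref{variables}, the induction hypothesis for $G_C$, and Lemma \ref{counts}
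give
\begin{align*}
\reg\big((R/Q_C)(-t)\big)-1&=(t-1)\nu_t(G_C)+t-1\le(t-1)\nu_t(G),\\
\pd\big((R/Q_C)(-t)\big)+1&=b_t(G_C)+|N(C)|+1\le b_t(G).
\end{align*}
By Lemma \ref{ses}, the bounds \eqref{bounds} therefore pass from $L_{p-1}$ to
$L_p$. Hence they hold for $L_k=J_t(G)$.
\end{proof}

As in \cite{DRS1,DRS2}, the second formula decides the Cohen--Macaulay property.

\begin{corollary}
For a chordal graph $G$, the ring $R/J_t(G)$ is Cohen--Macaulay if and only if
$J_t(G)$ is unmixed.
\end{corollary}

\begin{proof}
The ring is Cohen--Macaulay exactly when its projective dimension equals the
height of $J_t(G)$. By Theorem \ref{main}, this says that the height and the big
height agree.
\end{proof}

The sequence \eqref{sequence} also determines all the Betti numbers. The next
formula is an algebraic counterpart of the wedge decomposition in \cite{DSS}.

\begin{corollary}\label{betti}
If $x$ is a simplicial vertex of a graph $G$, then
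\[
\beta_{i,j}(R/J_t(G))=\beta_{i,j}(R/J_t(G\setminus x))
+\sum_{C}\sum_{l\ge0}\binom{|N(C)|}{l}\beta_{i-1-l,\,j-t-l}(R/J_t(G_C)),
\]
where $C$ runs over the connected $t$-sets containing $x$. In particular, for a
chordal graph these numbers do not depend on $\K$.
\end{corollary}

\begin{proof}
The construction of \eqref{sequence} uses only that $x$ is simplicial. Make this
sequence $\mathbb Z^V$-graded by shifting $R/Q_C$ by the multidegree of $\x_C$. Its
first map factors through $R/L_0$, since $Q_C=(L_0:\x_C)$. The $\Tor$ modules of
the source lie in multidegrees with positive $x$-coordinate. Those of $R/L_0$ lie
in multidegrees with zero $x$-coordinate, because no minimal generator of $L_0$
involves $x$. So the first map induces zero on $\Tor$, and
\[
\beta_{i,j}(R/L_p)=\beta_{i,j}(R/L_{p-1})+\beta_{i-1,j-t}(R/Q_{C_p}).
\]
Sum over $p$ and apply Lemma \ref{variables}. The last assertion follows by
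induction on $|V(G)|$.
\end{proof}

\section{Alexander duals of the connected ideals of trees}\label{trees}

The ideal $J_t(T)$ of a graph $T$ is the Stanley--Reisner ideal of the complex
$\Delta(T)$ whose faces are the sets $F$ such that every component of $T[F]$ has
fewer than $t$ vertices. It was conjectured in \cite[Conjecture 3.15]{ADGRS} that
$\Delta(T)$ is vertex decomposable when $T$ is a tree. The case $t=3$ is settled by
\cite[Theorem 4.11]{DRS1}, and the full conjecture was proved by Sawant
\cite{Sawant}. We record a brief argument, without claiming that it is new.

Recall that a complex is \emph{vertex decomposable} if it is a simplex (possibly
$\{\emptyset\}$), or if it has a vertex $w$ with the following two properties. The
link and the deletion of $w$ are vertex decomposable, and for every face $F$
containing $w$ there is a vertex $u\notin F$ such that
$(F\setminus\{w\})\cup\{u\}$ is a face. By \cite[Theorem 2.3]{MKA}, a complex is
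vertex decomposable if and only if the Alexander dual of its Stanley--Reisner ideal
is vertex splittable.

\begin{theorem}
If $T$ is a forest, then $\Delta(T)$ is vertex decomposable. Equivalently, the
Alexander dual $J_t(T)^\vee$ is vertex splittable.
\end{theorem}

\begin{proof}
We show that the link $\Delta(T,A)$ of every face $A$ is vertex decomposable, by
induction on $|V(T)\setminus A|$. The theorem is the case $A=\emptyset$. If all
components of $T$ have fewer than $t$ vertices, the link is a simplex.

Otherwise, root each component, and let $T_u$ be the set consisting of $u$ and its
descendants. Choose $v$ with $|T_v|\ge t$ and with $|T_v|$ as small as possible. No
face contains $T_v$, so we can choose $w\in T_v\setminus A$ with $|T_w|$ as large
as possible. Then all proper ancestors of $w$ in $T_v$ belong to $A$.

If $A\cup\{w\}$ is not a face, then $\Delta(T,A)=\Delta(T\setminus w,A)$ and
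induction applies. Otherwise, the deletion and the link of $w$ in $\Delta(T,A)$ are
$\Delta(T\setminus w,A)$ and $\Delta(T,A\cup\{w\})$, and both are vertex
decomposable by induction. Let $F\supseteq A\cup\{w\}$ be a face of $\Delta(T)$. It
remains to find $u\notin F$ whose component in $T[(F\setminus\{w\})\cup\{u\}]$ has
fewer than $t$ vertices, since the other components lie in $F$.

\smallskip\noindent
\textbf{Case I:} $T_w\not\subseteq F$. Take $u\in T_w\setminus F$. Its component
lies in $T_c$ for a child $c$ of $w$, and $|T_c|<t$ by the choice of $v$.

\smallskip\noindent
\textbf{Case II:} $T_w\subseteq F$. Then $w\ne v$, so $v\in A$, and the component
$D$ of $v$ in $T[F]$ contains $T_w$. Take $u\in T_v\setminus F$ nearest to $v$. The
parent of $u$ lies in $D$, so $D\cup T_u$ is a component of $T[F\cup T_u]$. Every
path from $u$ to $T_w$ passes through $w$. Hence, after the exchange, the component
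of $u$ lies in $(D\setminus T_w)\cup T_u$. The choice of $w$ gives
$|T_u|\le|T_w|$, so this set has at most $|D|<t$ elements.
\end{proof}

\section{Concluding remarks}\label{remarks}

In Section \ref{chordal}, chordality serves only to provide a simplicial vertex in
every nonempty induced subgraph. The step that distinguishes connected ideals from
path ideals is Lemma \ref{sets}(2). For example, take the path $x,a,b,c$ and attach
a leaf $w$ to $b$. Exchanging $x$ for $w$ produces a star, which is connected but
has no spanning path. So the argument does not apply to $I_t(G)$ for $t\ge4$. This
agrees with \cite[Section 5]{DRS1}, where both formulas are shown to fail for these
ideals, even for trees.

\end{document}
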